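\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}

\title[Weighted zero statistics, moments and local limit theorems]{Weighted zero statistics, moments and local limit theorems for $\zeta(1/2+it)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Under the Riemann Hypothesis, we show that for every real $k>0$ the leading coefficient of the $2k$-th moment of $\zeta$ is determined by the local statistics of the zeros with respect to the measure $|\zeta(1/2+it)|^{2k}dt$. If these statistics converge to their random matrix counterpart, however slowly, then the Keating--Snaith conjecture holds. For $k=0$ this assumption is the GUE hypothesis, and we show that it implies Selberg's central limit theorem in total variation. Unconditionally, we prove convergence in total variation for $\Re(e^{-i\theta}\log\zeta(1/2+it))$ for all $\theta$ outside a set of small measure.
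\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $\PP$ and $\E$ denote probability and expectation when $t$ is uniform in $[T,2T]$, and put
$$L=\log T,\qquad \sigma^2=\tfrac12\log\log T,\qquad X(t)=\log\zeta(1/2+it),$$
the logarithm being defined by horizontal continuation. By Selberg's theorem (\cite{Sel46}, \cite{Tsang}), $X/\sigma$ tends in law to a standard Gaussian in the plane. In particular
\begin{equation}\label{CLT}
\PP\big(\log|\zeta(1/2+it)|\geq V\big)\sim\int_{V/\sigma}^\infty e^{-x^2/2}\frac{dx}{\sqrt{2\pi}}
\end{equation}
for $V=O(\sigma)$. Radziwi\l\l\ \cite{Radz} predicted that (\ref{CLT}) persists for $V=o(\sigma^2)$, and Hagen and Heap \cite{HH} have recently proved this. He also predicted that for $V\sim k\log\log T$ the right hand side has to be multiplied by the constant $a_kg_k$ of the Keating--Snaith conjecture \cite{KS}
\begin{equation}\label{KS}
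\E|\zeta(1/2+it)|^{2k}\sim a_kg_kL^{k^2},
\end{equation}
where, with $G$ the Barnes function,
$$a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{m\geq0}\frac{d_k(p^m)^2}{p^m},\qquad g_k=\frac{G(1+k)^2}{G(1+2k)}.$$
In this range only the order of magnitude of the tail is known (\cite{AB}, \cite{AC}, and \cite{ABR} on the Riemann Hypothesis). Formula (\ref{KS}) is known for $k=1,2$. For general $k>0$, Heath-Brown \cite{HB} and Harper \cite{Har} proved on the Riemann Hypothesis (RH) the lower and the upper bound in
\begin{equation}\label{order}
\E|\zeta(1/2+it)|^{2k}\asymp_kL^{k^2}.
\end{equation}

Fazzari (\cite{F1}, \cite{F2}) proposed to approach large values through the probability measure $\PP_k$ on $[T,2T]$ proportional to $|\zeta(1/2+it)|^{2k}dt$, and proved on RH a central limit theorem under $\PP_1$ and $\PP_2$. The identity
$$\PP(\Re X\geq V)=e^{-2kV}\cdot\E|\zeta(1/2+it)|^{2k}\cdot\E_k\big[e^{-2k(\Re X-V)}\one_{\Re X\geq V}\big]$$
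shows what else an asymptotic formula for the tail requires: the leading coefficient of the moment, and a \emph{local} limit theorem under $\PP_k$. We treat the first problem for all $k>0$ and the second for $k=0$. In both cases it turns out to be enough to know the zeros on the scale of their mean spacing, with no rate of convergence.

Assume RH, let $1/2+i\gamma$ run over the non-trivial zeros with multiplicity, and consider the point process
$$\Y=\{(\gamma-t)L/2\pi\}.$$
Its analogue for a Haar distributed matrix $U\in U(N)$ is the set of real $y$ such that $e^{2\pi iy/N}$ is an eigenvalue of $U$. If Haar measure is weighted by $|\det(I-U)|^{2k}$, this set converges in law as $N\to\infty$ to a point process $\nu_k$, the limit of the circular Jacobi ensemble (see \cite{BNR}). Here and below, convergence refers to the vague topology. The process $\nu_0$ is the sine process. One expects that
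\begin{equation}\tag{$\mathrm H_k$}
\text{the law of $\Y$ under $\PP_k$ converges to $\nu_k$ as $T\to\infty$.}
\end{equation}
Thus $(\mathrm H_0)$ is the GUE hypothesis. The one-level density attached to $(\mathrm H_k)$ was studied by Bettin and Fazzari \cite{BF}.

\begin{thm}\label{thm1}
Assume RH and let $k>0$ be real. Then $(\mathrm H_k)$ implies the Keating--Snaith conjecture $(\ref{KS})$.

More generally, under RH alone, every sequence $T\to\infty$ has a subsequence along which the law of $\Y$ under $\PP_k$ converges. If $\nu$ is the limit and
$$\rho_\nu(B):=e^{-2\pi kB}\int\prod_{y\in\Y}\Big(1+\frac{B^2}{y^2}\Big)^kd\nu(\Y),$$
then the limit $g(\nu):=\lim_{B\to\infty}(4\pi B)^{-k^2}\rho_\nu(B)^{-1}$ exists and is positive, and along the subsequence
$$\E|\zeta(1/2+it)|^{2k}\sim a_k\,g(\nu)\,L^{k^2}.$$
Moreover $g(\nu_k)=g_k$.
\end{thm}

Hypothesis $(\mathrm H_k)$ concerns a normalized measure and boundedly many zeros at a time. It involves neither the primes nor the size of $\zeta$. The factorization of the moment into an arithmetic and a spectral part is also the subject of the splitting conjecture of Gonek, Hughes and Keating \cite{GHK} (see \cite{Heap}). Theorem \ref{thm1} shows that such a factorization follows from RH, once the spectral part is measured with respect to $\PP_k$.

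We turn to local limit theorems. Let $f_\theta$ be the density of $X_\theta:=\Re(e^{-i\theta}X)$ under $\PP$. It exists because $X_\theta$ is piecewise real-analytic and nowhere locally constant. Let $\varphi_\sigma$ be the density of a centred Gaussian of variance $\sigma^2$, and put $\Phi_\sigma(w)=\varphi_\sigma(\Re w)\varphi_\sigma(\Im w)$.

\begin{thm}\label{thm2}
Assume RH and the GUE hypothesis $(\mathrm H_0)$. Then for every bounded measurable set $\mathcal B\subset\CC$, of area $|\mathcal B|$,
\begin{equation}\label{LLT}
\int_{\CC}\big|\PP(X\in w+\mathcal B)-|\mathcal B|\Phi_\sigma(w)\big|\,dw\longrightarrow0,
\end{equation}
and $\|f_\theta-\varphi_\sigma\|_1\to0$ for every fixed $\theta$. In particular, Selberg's theorem for $\log|\zeta(1/2+it)|$ holds in total variation.
\end{thm}

Under these hypotheses, for instance, $|\zeta(1/2+it)|$ obeys Benford's law in every base, which Kontorovich and Miller \cite{KM} proved off the critical line. Kowalski and Nikeghbali \cite{KN} conjectured a local limit theorem for each fixed set $\mathcal B$, and (\ref{LLT}) gives it for most translates of $\mathcal B$. The conditional results of \cite{KN} and \cite{DKN} assume decay of the characteristic function of $X$ itself.

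Without any hypothesis we can handle all but a few directions.

\begin{thm}\label{thm3}
Unconditionally, for every $\varepsilon>0$,
$$\int_0^{2\pi}\|f_\theta-\varphi_\sigma\|_1^2\,d\theta\ll_\varepsilon(\log\log T)^{-1/2+\varepsilon}.$$
\end{thm}

These results fall short of Radziwi\l\l's conjecture, since we prove no local limit theorem under $\PP_k$ for $k>0$. The hypotheses $(\mathrm H_k)$ are open, and we cannot show unconditionally that $\theta=0$ avoids the exceptional set of Theorem \ref{thm3}, which may depend on $T$.

We now outline the proofs. For Theorem \ref{thm1} we treat $\zeta$ and random matrices together. For $u\in\R$ and $B\geq0$ put, in the two cases respectively,
\begin{align*}
\Lambda(u+iB)&=\log\big|\zeta\big(\tfrac12+it+2\pi(B+iu)/L\big)\big|,&n&=L,&a&=a_k,\\
\Lambda(u+iB)&=\log\big|\det\big(I-e^{2\pi i(u+iB)/N}U^{-1}\big)\big|,&n&=N,&a&=1.
\end{align*}
We use the symbols $\Y$, $\E$, $\PP_k$ in both cases, so that $\PP_k$ has density proportional to $e^{2k\Lambda(0)}$. Set
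$$A(B):=n^{-k^2}\,\E\,e^{2k\Lambda(iB)}.$$
For $\zeta$ we have $A(0)\asymp1$ by (\ref{order}), and for matrices $A(0)\to g_k$ by \cite{KS}. At many mean spacings from the critical line the moment can be computed:

\begin{prop}\label{prop1}
Assume RH. In both cases, for fixed $k>0$ and $B\geq1$,
$$A(B)=a(4\pi B)^{-k^2}+O_k(e^{-B/2})+o(1)\qquad(n\to\infty).$$
\end{prop}

The cost of returning to the line depends only on the local statistics:

\begin{prop}\label{prop2}
Assume RH and let $k>0$. In both cases the laws of $\Y$ under $\PP_k$ are tight as $n\to\infty$. If they converge to $\nu$ along a sequence, then along it $A(B)/A(0)\to\rho_\nu(B)$ for every $B\geq1$.
\end{prop}

Theorem \ref{thm1} follows. Indeed, any limit point $\alpha$ of $A(0)$ along the sequence is positive and satisfies $\alpha\rho_\nu(B)=a(4\pi B)^{-k^2}+O(e^{-B/2})$. Letting $B\to\infty$, we see that $g(\nu)$ exists and that $\alpha=a\,g(\nu)$. For $\zeta$ this is the stated asymptotic formula, and for matrices it gives $g(\nu_k)=g_k$.

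For the other two theorems we identify $\CC$ with $\R^2$. We write $\xi\cdot w$ for the scalar product and $\widehat\mu(\xi)=\int e^{i\xi\cdot w}d\mu(w)$, and we call the support of $\widehat\mu$ the spectrum of $\mu$. The GUE hypothesis gives no direct access to $X(t)$, but it does control the increments
$$\Delta_t(u):=X(t+2\pi u/L)-X(t)$$
(compare Rodgers \cite{Rod}).

\begin{prop}\label{prop3}
Assume RH and $(\mathrm H_0)$, and let $\Omega\subset\CC\setminus2i\mathbb Z$ be compact. There is $c\in(0,1)$ such that for all $\xi\in\Omega$ and $u\geq0$
$$\limsup_{T\to\infty}\big|\E e^{i\xi\cdot\Delta_t(u)}\big|\ll_\Omega(1+u)^{-c}.$$
\end{prop}

This implies that the values of $X$ are smoothly spread within a typical window of $M$ mean spacings, for $M$ large but fixed. The law of $X$ is an average over such windows, and this is why no rate is needed. In Theorem \ref{thm3} the role of Proposition \ref{prop3} is played by the average over $\theta$, as in Kaufman's proof \cite{Kau} of Marstrand's projection theorem.

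\section{Proof of Proposition \ref{prop1}}

We start with $\zeta$, using a convexity argument in the spirit of \cite{HB}. Let $b=2\pi B/L$ and
$$D(s)=\sum_{m\leq\sqrt T}d_k(m)m^{-s},\qquad f(s)=\zeta(s)^k-D(s).$$
On RH the function $f$ is holomorphic inside the rectangle $1/2\leq\Re s\leq2$, $T/2\leq\Im s\leq3T$, and continuous up to its boundary. For $s_0=1/2+b+it$ with $t\in[T,2T]$, we bound the value at $s_0$ of the subharmonic function $|f(s)T^{(s-s_0)/10}|^2$ by its integral against harmonic measure.

On the right side $f\ll T^{-1/4}$, so the function is $O(T^{-1/5})$. On the horizontal sides it is $T^{O(1)}$, and their harmonic measure is exponentially small in $T$. On the left side harmonic measure is dominated by that of the half-plane $\Re s>1/2$. As $T^{-b/5}\leq e^{-B}$, we get
$$|f(s_0)|^2\leq\frac{e^{-B}}\pi\int_{T/2}^{3T}\frac{b\,|f(1/2+iv)|^2}{b^2+(t-v)^2}\,dv+o(1).$$
Averaging over $t$, and using (\ref{order}) and the mean value theorem for $D$, we obtain $\E|f(s_0)|^2\ll e^{-B}L^{k^2}+o(1)$.

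Next, $\sum_md_k(m)^2m^{-1-v}\sim a_kv^{-k^2}$ as $v\to0^+$. For $v=2b$ the terms with $m>\sqrt T$ contribute at most $T^{-b/2}\sum_md_k(m)^2m^{-1-b}\ll e^{-B}L^{k^2}$. The mean value theorem therefore gives
$$L^{-k^2}\E|D(s_0)|^2=a_k(4\pi B)^{-k^2}+O(e^{-B})+o(1),$$
and the claim follows from the Cauchy--Schwarz inequality.

For matrices, write
$$\det(I-zU^{-1})^k=\exp\Big(-k\sum_{j\geq1}\frac{z^j}j\operatorname{tr}U^{-j}\Big)=\sum_{m\geq0}c_m(U)z^m.$$
With $r=e^{-2\pi B/N}$, rotation invariance gives $N^{k^2}A(B)=\sum_m\E|c_m|^2r^{2m}$, and the terms $m>N$ contribute at most $e^{-4\pi B}N^{k^2}A(0)$. By \cite[Theorem 2.1]{DE}, the mean of $\prod_j(\operatorname{tr}U^j)^{a_j}\overline{(\operatorname{tr}U^j)}{}^{\,b_j}$ is the same as for independent complex Gaussians of variance $j$, provided that $\sum ja_j\leq N$ and $\sum jb_j\leq N$. Hence for $m\leq N$ the number $\E|c_m|^2$ equals the coefficient $\beta_m$ of $x^m$ in $\exp(k^2\sum_jx^j/j)=(1-x)^{-k^2}$. For large $N$,
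$$\sum_{m>N}\beta_mr^{2m}\leq r^N(1-r)^{-k^2}\ll e^{-2\pi B}N^{k^2}.$$
Since $(1-r^2)^{-k^2}\sim(N/4\pi B)^{k^2}$, the proposition follows.

\section{Proof of Proposition \ref{prop2}}

Put $\lambda_B(y)=\frac12\log(1+B^2/y^2)\geq0$. For fixed $B>0$ and bounded $u$ we have, uniformly,
\begin{align}
\Lambda(u+iB)-\Lambda(u)&=\sum_{y\in\Y}\lambda_B(y-u)-\pi B+o(1),\label{vertical}\\
\big|\partial_u^2\Lambda(u+iB)\big|&\leq\sum_{y\in\Y}\frac1{(y-u)^2+B^2}+o(1).\label{second}
\end{align}
For matrices these hold with no error, by the product formula for the sine. For $\zeta$ they follow from the Hadamard product, which gives for $1/2\leq\Re s\leq2$ and $\Im s\asymp T$
\begin{equation}\label{hadamard}
\Re\frac{\zeta'}\zeta(s)=\sum_\rho\Re\frac1{s-\rho}-\frac L2+O(1),\qquad
\Big(\frac{\zeta'}\zeta\Big)'(s)=-\sum_\rho\frac1{(s-\rho)^2}+O\Big(\frac1T\Big).
\end{equation}

Let $S_B=\sum_{y\in\Y}\lambda_B(y)$ and $R_B=\exp(2k(S_B-\pi B))$, so that $\rho_\nu(B)=\int R_B\,d\nu$. By (\ref{vertical}), for every event $\mathcal A$,
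\begin{equation}\label{change}
\E_k[R_B\one_{\mathcal A}]=(1+o(1))\frac{Q(\mathcal A)}{A(0)},\qquad Q(\mathcal A):=n^{-k^2}\E\big[e^{2k\Lambda(iB)}\one_{\mathcal A}\big].
\end{equation}
In particular $\E_kR_B\sim A(B)/A(0)$. Besides tightness, we have to show that $R_B$ converges in law and is uniformly integrable.

\subsection{Convergence in law}
By (\ref{change}) and Proposition \ref{prop1}, $\limsup\E_kR_Y\ll1$ uniformly in $Y\geq1$. Markov's inequality gives
\begin{equation}\label{tail}
\limsup_{n\to\infty}\PP_k(S_Y>2\pi Y)\ll e^{-2\pi kY}.
\end{equation}
As $\#(\Y\cap[-Y,Y])\leq3S_Y$, this proves tightness.

Let $\chi$ be continuous, non-increasing in $|y|$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The sum $S_{B,Y}=\sum_y\chi(y/Y)\lambda_B(y)$ is a continuous function of $\Y$ with values in $[0,\infty]$, so it converges in law. It increases to $S_B$ as $Y\to\infty$. For $|y|>Y$ we have $\lambda_B(y)\leq B^2/(2y^2)\leq2(B/Y)^2\lambda_Y(y)$. Hence
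$$0\leq S_B-S_{B,Y}\leq4\pi B^2/Y$$
outside the event in (\ref{tail}). Letting $Y\to\infty$, we conclude that the law of $S_B$ under $\PP_k$ converges to its law under $\nu$.

\subsection{Uniform integrability}
By (\ref{change}) it suffices to show that
\begin{equation}\label{UI}
\lim_{S\to\infty}\limsup_{n\to\infty}Q(S_B>S)=0.
\end{equation}
Put $W(\Y)=\sum_yB^2/(y^2+B^2)$. Since $\log(1+3x)\geq x$ on $[0,1]$, we have $S_{2B}-S_B\geq W/2$. By (\ref{vertical}), $\Lambda(2iB)\geq\Lambda(iB)+W/2-\pi B+o(1)$. So for fixed $s\geq1$
\begin{equation}\label{many}
Q(W>s)\leq e^{2\pi kB-ks+o(1)}A(2B).
\end{equation}

It remains to exclude a point very close to the origin. For $0<\eta<1$ let $\mathcal A$ be the set of configurations with $W\leq s$ having a point in $(-\eta,\eta)$. If $\Y\in\mathcal A$, then (\ref{second}) gives $|\partial_u^2\Lambda(u+iB)|\leq4s$ for $|u|\leq1$ and large $n$. Thus $\Lambda(u+iB)\geq\Lambda(iB)-2s$ throughout $[0,1]$ or throughout $[-1,0]$, according to the sign of the derivative at $0$. Therefore
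$$\one_{\mathcal A}(\Y)e^{2k\Lambda(iB)}\leq e^{4ks}\int_{-1}^1\one_{\mathcal A}(\Y)e^{2k\Lambda(u+iB)}du.$$
We take expectations and move the base point by $u$. For matrices this is a rotation of $U$. For $\zeta$ it is the substitution $t\mapsto t-2\pi u/L$, which costs $o(1)$ because RH implies the Lindel\"of hypothesis. We obtain
$$Q(\Y\in\mathcal A)\leq e^{4ks}\,n^{-k^2}\,\E\Big[e^{2k\Lambda(iB)}\int_{-1}^1\one_{\mathcal A}(\Y+u)\,du\Big]+o(1).$$
The inner integral is at most $2\eta\,\#(\Y\cap[-2,2])$. It vanishes unless $W(\Y+u)\leq s$ for some $|u|\leq1$, and then $\#(\Y\cap[-2,2])\leq10s$. Hence
\begin{equation}\label{close}
Q(\Y\in\mathcal A)\leq20s\eta\,e^{4ks}A(B)+o(1).
\end{equation}
Outside the events in (\ref{many}) and (\ref{close}) we have $S_B\leq\sum_yB^2/y^2\leq(1+B^2/\eta^2)s$. Taking first $s$ large and then $\eta$ small proves (\ref{UI}), and the proposition.

\section{Proof of Proposition \ref{prop3}}

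For a real function $F$ put
$$\mathcal E(F)=\iint\big|e^{iF(y)}-e^{iF(y')}\big|^2\Big(\frac{\sin\pi(y-y')}{\pi(y-y')}\Big)^2dy\,dy'.$$
We use the following Hadamard-type inequality.

\begin{lemma}\label{det}
If $F$ is real, continuous and compactly supported, then
$$\Big|\int\prod_{y\in\Y}e^{iF(y)}d\nu_0(\Y)\Big|\leq e^{-\mathcal E(F)/4}.$$
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\R)$ given by the sine kernel, and let $h=e^{iF}$. The operator $(h-1)\Pi$ is Hilbert--Schmidt, and $\Pi(h-1)\Pi$ is of trace class. As $\nu_0$ is determinantal, the integral equals $\det(I+\Pi(h-1)\Pi)$. This is the determinant of $H=\Pi h\Pi$ on the range of $\Pi$. Since $|h|=1$, on that space $H^*H=I-C^*C$, where $C=(I-\Pi)(h-1)\Pi$. Thus $|\det H|^2\leq\exp(-\|C\|_{\mathrm{HS}}^2)$. Finally, the square of the sine kernel has integral $1$ in each variable, so
\[\|C\|_{\mathrm{HS}}^2=\|(h-1)\Pi\|_{\mathrm{HS}}^2-\|\Pi(h-1)\Pi\|_{\mathrm{HS}}^2=\tfrac12\mathcal E(F).\qedhere\]
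\end{proof}

Suppose now that $F$ is real, integrable and $O(y^{-2})$ at infinity. There are $O(TL)$ zeros with $|\gamma|\leq3T$, so $\E\sum_{y\in\Y}|F(y)|\ll\|F\|_1+o(1)$. We approximate $F$, in $L^1$ and almost everywhere, by continuous functions of compact support, and apply this bound to the differences. Then $(\mathrm H_0)$, Lemma \ref{det} and Fatou's lemma give
\begin{equation}\label{energy}
\limsup_{T\to\infty}\Big|\E\prod_{y\in\Y}e^{iF(y)}\Big|\leq e^{-\mathcal E(F)/4}.
\end{equation}

Fix $u>0$ and $B\geq2$. The Riemann--von Mangoldt formula and (\ref{vertical}) give
\begin{align*}
\Im\Delta_t(u)&=\pi\#(\Y\cap(0,u])-\pi u+o(1),\\
\Re\Delta_t(u)&=\sum_{y\in\Y}\big(\lambda_B(y)-\lambda_B(y-u)\big)+\Lambda(u+iB)-\Lambda(iB)+o(1).
\end{align*}
Selberg \cite{Sel43} proved on RH that $\int_0^T|\zeta'/\zeta(1/2+b+it)|^2dt\ll Tb^{-2}$ for $8/L\leq b\leq1/4$. Hence $\E|\Lambda(u+iB)-\Lambda(iB)|\ll u/B$. We write $\xi=\xi_1+i\xi_2$, apply (\ref{energy}) to
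$$F(y)=\xi_1\big(\lambda_B(y)-\lambda_B(y-u)\big)+\pi\xi_2\one_{(0,u]}(y),$$
and let $B\to\infty$. By Fatou's lemma again,
$$\limsup_{T\to\infty}|\E e^{i\xi\cdot\Delta_t(u)}|\leq e^{-\mathcal E(F_u)/4},\qquad F_u(y):=\xi_1\log\Big|\frac{y-u}y\Big|+\pi\xi_2\one_{(0,u]}(y).$$

It remains to show that $\mathcal E(F_u)\gg_\Omega\log u$ for large $u$. For $|y|\leq\sqrt u$,
$$e^{iF_u(y)}=u^{i\xi_1}h_\xi(y)+O_\Omega(u^{-1/2}),\qquad h_\xi(y):=|y|^{-i\xi_1}e^{i\pi\xi_2\one_{y>0}}.$$
Dilating $y$ by a positive factor multiplies $h_\xi$ by a unimodular constant. Let $J=\{1\leq|y|<2\}$, and let $\ell\leq\sqrt u/2$ be a power of $2$. The region $\ell J\times\ell J$ contributes to $\mathcal E(F_u)$ at least
$$\frac1{16\pi^2}\iint_{J\times J}|h_\xi(y)-h_\xi(y')|^2\sin^2\big(\pi\ell(y-y')\big)\,dy\,dy'-O_\Omega(u^{-1/2}).$$
By the Riemann--Lebesgue lemma, as $\ell\to\infty$ the double integral tends to $\frac12\iint_{J\times J}|h_\xi(y)-h_\xi(y')|^2$, uniformly for $\xi\in\Omega$. This limit is continuous in $\xi$. It vanishes only if $h_\xi$ is constant on $J$, that is, if $\xi\in2i\mathbb Z$. So it is bounded below on $\Omega$. The regions are disjoint and there are $\gg\log u$ of them, which completes the proof.

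\section{Proof of Theorem \ref{thm2}}

\subsection{Preliminary lemmas}
This subsection is unconditional. Let $\vartheta$ be the Riemann--Siegel function. For $t\asymp T$,
\begin{equation}\label{theta}
\Im X(t)\equiv-\vartheta(t)\pmod\pi,\qquad\vartheta'(t)=L/2+O(1).
\end{equation}
Put $P_\delta(t)=\sum_{p\leq T^\delta}p^{-1/2-it}$, and let $\mu$ and $\mu_\delta$ be the laws of $X$ and $P_\delta$.

\begin{lemma}[Selberg, Tsang]\label{ST}
For a fixed integer $m\geq1$ and $\sigma^{-8}\leq\delta\leq1/(100m)$,
$$\E|X-P_\delta|^{2m}\ll_m(\log(1/\delta))^m,\qquad\E|P_\delta|^{2m}\ll_m\sigma^{2m}.$$
\end{lemma}

The first bound for $\delta=1/(100m)$ is \cite[Theorem 5.1]{Tsang}. The rest follows from $\E|\sum_{p\leq x}c_pp^{-1/2-it}|^{2m}\ll m!(\sum_{p\leq x}|c_p|^2/p)^m$, valid for $x^m\leq T/L$ \cite[Lemma 3]{Sound}. Taking $m=1$, $\delta=1/100$ and $c_p=p^{-2\pi iu/L}-1$, we also get
\begin{equation}\label{incr}
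\E|\Delta_t(u)|\ll\log(2+u)\qquad(0\leq u\leq L).
\end{equation}

\begin{lemma}\label{primes}
Let $\sigma^{-8}\leq\delta\leq10^{-4}$.

(i) For $|\xi|\leq1$,
$$\widehat{\mu_\delta}(\xi)=e^{-\sigma^2|\xi|^2/2}+O\big(|\xi|^2e^{-\sigma^2|\xi|^2/4}\log\sigma+e^{-\delta^{-1/2}}+T^{-1/2}\big).$$

(ii) If $\delta$ is fixed and $K$ is a fixed Schwartz function with spectrum in the unit disc, then $\|K*(\mu_\delta-\Phi_\sigma)\|_1\ll\delta\|K\|_1+o(1)$.
\end{lemma}

\begin{proof}
We split the primes into blocks, following \cite{Har} and \cite{RS}. Let $J\geq0$ be the largest integer with $2^{-J}\delta\geq\sigma^{-8}$. For $0\leq j\leq J$ put $\delta_j=2^{j-J}\delta$ and $m_j=\lceil\delta_j^{-1/2}\rceil$. Let $Q_0=P_{\delta_0}$ and $Q_j=P_{\delta_j}-P_{\delta_{j-1}}$, and let $V_j$ be the sum of $1/p$ over the primes in $Q_j$. For large $T$ we have $V_0\leq3\sigma^2$, and $V_j\leq1$ for $j\geq1$. A star will indicate that the $p^{-it}$ are replaced by independent uniform variables on the unit circle.

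A monomial in the $p^{\pm it}$ of degree at most $2m_j$ in the $j$-th block, for every $j$, has the form $(v/v')^{it}$ with integers $v,v'$ satisfying
$$vv'\leq H:=\prod_jT^{2m_j\delta_j}\leq T^{1/7}.$$
Its mean differs from that of its starred version by $O(H/T)$.

Consider the space of $L^1$ functions with spectrum in the unit disc. On it translations have norm $1$, and $w\cdot\nabla$ has norm at most $|w|$ by Bernstein's inequality. By Taylor's formula, translation by $Q_j$ differs from
$$D_j=\sum_{l<2m_j}\frac{(-Q_j\cdot\nabla)^l}{l!}$$
by an operator of norm at most $r_j=|Q_j|^{2m_j}/(2m_j)!$. So translation by $P_\delta$ differs from $\prod D_j$ by at most $\prod(1+r_j)-1$, and the same holds with stars. Both $\prod D_j$ and $\prod(1+r_j)$ are combinations of monomials as above, with coefficients of total norm at most $\prod_j(1+4T^{\delta_j/2})^{2m_j}\leq H$. Moreover
$$\E r_j^*\leq\frac{m_j!\,V_j^{m_j}}{(2m_j)!}\leq\frac{V_j^{m_j}}{m_j!}\ll e^{-m_j}.$$
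Taking expectations and using independence, we find
$$\|K*(\mu_\delta-\mu_\delta^*)\|_1\ll\Big(\prod_j(1+\E r_j^*)-1+\frac{H^2}T\Big)\|K\|_1\ll\big(e^{-\delta^{-1/2}}+T^{-1/2}\big)\|K\|_1.$$
The same argument, with multiplication by $e^{i\xi\cdot Q_j}$ in place of translation, gives $\widehat{\mu_\delta}(\xi)-\widehat{\mu_\delta^*}(\xi)\ll e^{-\delta^{-1/2}}+T^{-1/2}$ for $|\xi|\leq1$.

For such $\xi$, Mertens' theorem and the expansion of the Bessel function $J_0$ give
$$\widehat{\mu_\delta^*}(\xi)=\prod_{p\leq T^\delta}J_0(|\xi|/\sqrt p)=\exp\big(-\sigma^2|\xi|^2/2+O(|\xi|^2\log\sigma)\big).$$
This proves (i). By Plancherel's theorem it also gives $\|K*(\mu_\delta^*-\Phi_\sigma)\|_2\ll_K\sigma^{-3}\log\sigma$. The $L^1$ norm of this function is thus $o(1)$ on the disc $|w|\leq\sigma^{3/2}$. It is $o(1)$ outside the disc by Chebyshev's inequality, and (ii) follows.
\end{proof}

Fix a Schwartz probability density $\kappa$ on $\R$ with spectrum in $[-1,1]$, and put $\kappa_\tau(x)=\tau^{-1}\kappa(x/\tau)$.

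\begin{lemma}\label{small}
There is $\eta_0>0$ such that for all $\theta$ and $1/\sigma\leq\eta\leq\eta_0$
$$\|f_\theta-\kappa_{\eta^6}*f_\theta\|_1\ll\eta+\PP\big(|X_\theta'(t)|\leq\eta L\big).$$
\end{lemma}

\begin{proof}
Let $\gamma$ run over the ordinates of all non-trivial zeros. Call $t$ good if
$$\min_\gamma|t-\gamma|\geq2\eta/L,\qquad\sum_\gamma(t-\gamma)^{-2}\leq L^2/\eta^2,\qquad|X_\theta'(t)|>\eta L.$$
The first condition fails with probability $O(\eta)$. Restricted to the set where it holds, the sum has expectation $O(L^2/\eta)$. So $t$ is good except with probability $O(\eta)+\PP(|X_\theta'|\leq\eta L)$.

Let $\omega_t$ be the image under $X_\theta$ of the uniform distribution on $I_t=[t,t+\eta^4/L]$. Then $\|f_\theta-\E\omega_t\|_1\ll1/T$. If $t$ is good, (\ref{hadamard}) gives $X''\ll L^2/\eta^2$ on $I_t$, and so $X_\theta'=(1+O(\eta))X_\theta'(t)$ there. Hence $\omega_t$ is within $O(\eta)$ in $L^1$ of the uniform distribution on an interval of length at least $\eta^5/2$. It follows that $\|\omega_t-\kappa_{\eta^6}*\omega_t\|_1\ll\eta$, and we conclude by averaging over $t$.
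\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
We will show that
\begin{equation}\label{goal}
\|K*(\mu-\Phi_\sigma)\|_1\longrightarrow0\qquad\text{for every }K\in L^1(\CC).
\end{equation}
Note that $\|K*\Phi_\sigma-\widehat K(0)\Phi_\sigma\|_1\to0$ for every such $K$. We treat three ranges of frequencies.

\emph{Frequencies away from $2i\mathbb Z$.} Let $K$ be a Schwartz function with spectrum in a compact set $\Omega\subset\CC\setminus2i\mathbb Z$. For fixed $M\geq2$ put
$$H_t(w)=\frac1M\int_0^MK\big(w-\Delta_t(u)\big)\,du.$$
Shifting $t$ by $2\pi u/L$ changes its law by $o(1)$ in total variation. So $K*\mu$ differs from $\E H_t(\cdot-X(t))$ by $o(1)$ in $L^1$, and
$$\|K*\mu\|_1\leq\E\|H_t\|_1+o(1).$$
For the same reason $|\E e^{i\xi\cdot(\Delta_t(u)-\Delta_t(u'))}|=|\E e^{i\xi\cdot\Delta_t(|u-u'|)}|+o(1)$. Plancherel's theorem, Fatou's lemma and Proposition \ref{prop3} now give
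$$\limsup_{T\to\infty}\E\|H_t\|_2^2\ll_K\frac1{M^2}\int_0^M\!\!\int_0^M\frac{du\,du'}{(1+|u-u'|)^c}\ll M^{-c}.$$
We bound the integral of $|H_t|$ over $|w|\leq M^{c/4}$ by the Cauchy--Schwarz inequality. By (\ref{incr}), the integral over the complement has expectation $O_K(M^{-c/4}\log M)$. Therefore $\limsup\|K*\mu\|_1\ll_KM^{-c/4}\log M$. Letting $M\to\infty$ proves (\ref{goal}) for this $K$.

\emph{Frequencies near $0$.} Fix a Schwartz function $\Psi$ with spectrum in the unit disc and $\widehat\Psi=1$ on $|\xi|\leq1/2$. For fixed $0<\eta\leq10^{-4}$ and $m\in\mathbb Z$ put
$$\Psi_{\eta,m}(w)=e^{-2im\Im w}\eta^2\Psi(\eta w).$$
Its Fourier transform is $\widehat\Psi((\xi-2im)/\eta)$. Translating $\Psi_{\eta,0}$ by $w$ changes it by $O(\eta|w|)$ in $L^1$. So Lemmas \ref{ST} and \ref{primes}, with $\delta=\eta$, give
\begin{equation}\label{zero}
\|\Psi_{\eta,0}*(\mu-\Phi_\sigma)\|_1\ll\eta\,\E|X-P_\eta|+\eta+o(1)\ll\eta\log(1/\eta)+o(1).
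\end{equation}

\emph{Frequencies near $2im$ with $m\neq0$.} By (\ref{theta}),
$$(\Psi_{\eta,m}*\mu)(w)=e^{-2im\Im w}\,\E\big[e^{-2im\vartheta(t)}\Psi_{\eta,0}(w-X(t))\big].$$
Replacing $t$ by $t+\pi/(|m|L)$ changes this function by $o(1)$ in $L^1$, and multiplies $e^{-2im\vartheta(t)}$ by $-1+o(1)$. Adding the two expressions and using (\ref{incr}), we get
\begin{equation}\label{gram}
\|\Psi_{\eta,m}*(\mu-\Phi_\sigma)\|_1\ll\eta\,\E\Big|\Delta_t\Big(\frac1{2|m|}\Big)\Big|+o(1)\ll\eta+o(1).
\end{equation}

Now let $K$ be any Schwartz function with spectrum in $|\xi|\leq2m_0$, where $m_0$ is a positive integer. The function $K-\sum_{|m|\leq m_0}K*\Psi_{\eta,m}$ has compact spectrum disjoint from $2i\mathbb Z$. The first case, together with (\ref{zero}) and (\ref{gram}), gives $\limsup\|K*(\mu-\Phi_\sigma)\|_1\ll_K\eta\log(1/\eta)$. We let $\eta\to0$. Such functions $K$ are dense in $L^1$, so (\ref{goal}) holds. The choice $K=\one_{-\mathcal B}$ yields (\ref{LLT}).

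Next we take $K(w)=\kappa_\tau(\Re(e^{-i\theta}w))\,\kappa(\Im(e^{-i\theta}w))$ in (\ref{goal}) and integrate along the lines on which $\Re(e^{-i\theta}w)$ is constant. This gives $\|\kappa_\tau*f_\theta-\varphi_\sigma\|_1\to0$ for every fixed $\tau>0$. By Lemma \ref{small}, it remains to check that
\begin{equation}\label{critical}
\lim_{\eta\to0}\limsup_{T\to\infty}\PP\big(|X_\theta'(t)|\leq\eta L\big)=0.
\end{equation}
If $\cos\theta=0$, this is clear from (\ref{theta}). Otherwise we use that on RH $X''=-\sum_\gamma(t-\gamma)^{-2}+O(1/T)$, by (\ref{hadamard}). On a gap between zeros of length at most $Y/L$, we therefore have $|X_\theta''|\gg_\theta L^2/Y^2$, with constant sign. The part of such a gap where $|X_\theta'|\leq\eta L$ has length $O_\theta(\eta Y^2/L)$, so these gaps contribute $O_\theta(\eta Y^2)$ to the probability. By $(\mathrm H_0)$, the upper limit of the probability that $t$ lies in a longer gap tends to $0$ as $Y\to\infty$. This proves (\ref{critical}) and the theorem.

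\section{Proof of Theorem \ref{thm3}}

Let $0<\varepsilon<1$, $R=\sigma^\varepsilon$, and $P=P_\delta$ with $\delta=\sigma^{-8}$. We write $\mathcal D(w,r)$ for the disc of centre $w$ and radius $r$. By Esseen's concentration inequality and Lemma \ref{primes}(i), a unit disc has $\mu_\delta$-measure $\ll\int_{|\xi|\leq1}|\widehat{\mu_\delta}|\ll\sigma^{-2}$. Hence
\begin{equation}\label{anti}
\PP\big(P\in\mathcal D(w,R+2)\big)\ll R^2\sigma^{-2}\qquad(w\in\CC).
\end{equation}
Let $\mathcal G$ be the set of $t\in[T,2T]$ such that
$$|X(t)-P(t)|\leq R,\qquad|P(t)|\leq\sigma R,\qquad\int_{-7/L}^{7/L}|P'(t+v)|\,dv\leq1.$$
The last integral has mean $O(\delta)$, by the mean value theorem. Together with Lemma \ref{ST}, for $m$ large in terms of $\varepsilon$, this gives $\PP(\mathcal G^c)\ll\sigma^{-2}$. Let $\alpha$ and $\beta$ be the images of $\one_{\mathcal G}\PP$ under $X$ and $P$. We claim that
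\begin{equation}\label{main}
\int_{|\xi|\leq\sigma^6}\big|\widehat\alpha(\xi)-e^{-\sigma^2|\xi|^2/2}\big|^2\frac{d\xi}{|\xi|}\ll\frac{R^4}{\sigma^2}.
\end{equation}
We will use the following inequality, valid for a finite and possibly vector-valued measure $\omega$:
\begin{equation}\label{planch}
\int_{|\xi|\leq\ell}|\widehat\omega(\xi)|^2d\xi\ll\ell^2\,|\omega|(\CC)\,\sup_w|\omega|\big(\mathcal D(w,1/\ell)\big).
\end{equation}
It follows from Plancherel's theorem applied to $\omega*\one_{\mathcal D(0,1/\ell)}$.

For $|\xi|\leq1$, Lemma \ref{primes}(i) gives $\widehat\beta(\xi)-e^{-\sigma^2|\xi|^2/2}\ll\sigma^{-2}\log\sigma$, which is acceptable in (\ref{main}). Moreover
$$\widehat\alpha(\xi)-\widehat\beta(\xi)=i\,\E\Big[\one_{\mathcal G}\,\xi\cdot(X-P)\int_0^1e^{i\xi\cdot(P+s(X-P))}ds\Big]=i\xi\cdot\widehat\omega(\xi)$$
for an $\R^2$-valued measure $\omega$. We have $|\omega|(\CC)\leq R$, and $|\omega|(\mathcal D(w,1))\ll R^3\sigma^{-2}$ by (\ref{anti}). So (\ref{planch}) shows that $|\xi|\leq1$ contributes $O(R^4\sigma^{-2})$ to (\ref{main}).

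For larger frequencies, divide $[T,2T]$ into intervals on which $\vartheta$ increases by $\pi$, and one shorter interval at the end. By (\ref{theta}) each has length at most $7/L$. Let $0<r\leq1$. If one of these intervals contains a point $t\in\mathcal G$ with $X(t)\in\mathcal D(w,r)$, then $P\in\mathcal D(w,R+2)$ on the whole interval. On the other hand, by (\ref{theta}), the part of the interval where $|\Im X-\Im w|\leq r$ has length $O(r/L)$. Thus (\ref{anti}) gives
$$\alpha(\mathcal D(w,r))\ll rR^2\sigma^{-2}.$$
By (\ref{planch}), each annulus $\ell/2\leq|\xi|\leq\ell$ with $\ell\geq2$ contributes $O(R^2\sigma^{-2})$ to (\ref{main}), the Gaussian term being negligible there. There are $O(\log\sigma)$ dyadic annuli, and (\ref{main}) follows.

Let $h_\theta$ be the density of the image of $\alpha$ under $w\mapsto\Re(e^{-i\theta}w)$. Then $\|f_\theta-h_\theta\|_1\ll\sigma^{-2}$ and $\widehat{h_\theta}(v)=\widehat\alpha(ve^{i\theta})$. Put $\tau=\sigma^{-6}$ and $q_\theta=\kappa_\tau*(h_\theta-\varphi_\sigma)$. Plancherel's theorem and (\ref{main}), written in polar coordinates, give $\int_0^{2\pi}\|q_\theta\|_2^2\,d\theta\ll R^4\sigma^{-2}$. The $L^1$ norm of $q_\theta$ outside $[-3\sigma R,3\sigma R]$ is $O(\sigma^{-2})$. Hence, by the Cauchy--Schwarz inequality,
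\begin{equation}\label{smoothed}
\int_0^{2\pi}\|q_\theta\|_1^2\,d\theta\ll R^5/\sigma.
\end{equation}

It remains to remove the smoothing. By (\ref{theta}), $|X'(t)|\geq L/3$ for almost every $t$. So for each such $t$ the set of $\theta$ with $|X_\theta'(t)|\leq L/\sigma$ has measure $O(1/\sigma)$. Lemma \ref{small} with $\eta=1/\sigma$ now gives
$$\int_0^{2\pi}\|f_\theta-\kappa_\tau*f_\theta\|_1^2\,d\theta\leq2\int_0^{2\pi}\|f_\theta-\kappa_\tau*f_\theta\|_1\,d\theta\ll\frac1\sigma.$$
Also $\|\varphi_\sigma-\kappa_\tau*\varphi_\sigma\|_1\ll\tau$. Combining these bounds with (\ref{smoothed}), we obtain $\int_0^{2\pi}\|f_\theta-\varphi_\sigma\|_1^2\,d\theta\ll_\varepsilon\sigma^{-1+5\varepsilon}$. Since $\varepsilon$ is arbitrary, the theorem follows.

\end{document}
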